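\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[Bergman kernel: zeroes on convex domains]{The Bergman kernel
function of convex domains: zeroes in dimension two and near the ball}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the Bergman kernel function of a convex Reinhardt domain
in~$\C^2$ can have zeroes. An example is the part of the bidisc where
$|z_1|+|z_2|<2-\eps$, for small positive~$\eps$. In every dimension
$n\ge2$, zeroes occur for an open dense set of bounded convex domains.
They occur for arbitrarily small $C^{1,\alpha}$ perturbations of the
ball when $\alpha<1$, but not for sufficiently small $C^2$
perturbations.
\end{abstract}

\maketitle

\section{Introduction}
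This paper makes two points about convex domains. One is that in each
dimension greater than one, most of them have Bergman kernel functions
with zeroes. The other is that, starting from the ball, one can create
zeroes by a small change of the tangent planes, but not by a small
change of the curvature.

The problem of deciding which domains have zero-free kernels goes back
to Lu Qi-Keng~\cite{Lu}. Bounded convex domains in the plane do, by the
Riemann mapping theorem. Boas, Fu, and Straube~\cite{BFS} proved that
for $n\ge3$ there are strongly convex Reinhardt domains in~$\C^n$, with
real-analytic boundary, whose kernels have zeroes. Algebraic examples
were then given by Pflug and Youssfi~\cite{PY} for $n\ge4$ and by
Nguy\^en~\cite{Nguyen} for $n\ge3$, and Engli\v s~\cite{Englis} found
Hartogs examples in high dimensions. The question of a bounded convex
example in~$\C^2$ was raised in \cite[\S4]{BFS} and again in
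\cite[Problem~5]{BoasSurvey}, and to our knowledge it has remained
open. We will show in \S\ref{sec:two} that \emph{for every sufficiently
large integer~$m$, the kernel of the strongly convex Reinhardt domain
in~$\C^2$ defined by}
\begin{equation}\label{eq:algebraic}
|z_1|^{2m}+|z_2|^{2m}+m\Bigl(\frac{|z_1|^2+|z_2|^2}{2}\Bigr)^m<1
\end{equation}
\emph{has zeroes.}

Boas~\cite{BoasGeneric} proved that zeroes are generic among
pseudoconvex domains, but his perturbations do not preserve convexity.
We will show in \S\ref{sec:generic} that \emph{for every $n\ge2$, the
domains whose kernels have zeroes form an open dense set, in the
Hausdorff metric, both among the bounded convex domains and among the
bounded convex Reinhardt domains in~$\C^n$.} The strongly convex
examples with real-analytic boundary are already dense in both classes.

In the opposite direction, Greene and Krantz~\cite{GK} proved that
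small $C^\infty$ perturbations of the ball have zero-free kernels, and
Boas \cite[Problem~2]{BoasSurvey} asked whether small $C^1$
perturbations can have zeroes. We locate the dividing line.
\emph{When $n\ge2$, every smooth, bounded, strongly convex domain is a
limit of such domains whose kernels have zeroes, with convergence in
$C^{1,\alpha}$ for all $\alpha<1$ and with bounded $C^2$ norms}
(\S\ref{sec:shave}). \emph{On the other hand, every domain sufficiently
close to the ball in~$C^2$ has a zero-free kernel} (\S\ref{sec:ball}).

\section{A model for the Bergman kernel}
We write $K_\Omega(z,w)$ for the Bergman kernel function of a
domain~$\Omega$. The examples announced above all come from one
unbounded model. Exhaustion carries zeroes from a model to its large
subdomains, and truncation of a quadrant supplies a model whose kernel
can be computed with enough precision to find zeroes.

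\subsection{Exhaustion}\label{sec:exhaustion}
We use Ramadanov's theorem~\cite{Ramadanov} in the following well known
form. \emph{Let $G$ be a domain, possibly unbounded, whose kernel has a
zero but does not vanish identically. Then there is a compact set
$E\subset G$ such that the kernel of every domain~$\Omega$ with
$E\subset\Omega\subset G$ has a zero.}

If this failed, there would be domains $\Omega_j\subset G$ with
zero-free kernels~$K_j$ such that each compact subset of~$G$ lies
in~$\Omega_j$ for large~$j$. Comparison with small balls shows that
$K_j(w,w)$, and hence $K_j(z,w)$, is locally bounded uniformly in~$j$.
Fix~$w$ and extend $K_j(\cdot,w)$ by zero. These functions are bounded
in~$L^2(G)$. Each weak limit is holomorphic and reproduces the value
at~$w$ of every square-integrable holomorphic function on~$G$, so it
equals $K_G(\cdot,w)$. Thus $K_j\to K_G$ locally uniformly, which
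contradicts Hurwitz's theorem.

\subsection{Truncation}\label{sec:truncation}
For $n\ge2$, the model is the tube
\[
T_n=\{Z\in\C^n:\re Z_1>0,\ \dots,\ \re Z_n>0,\ \re(Z_1+Z_2)>1\}.
\]
It is the product of~$T_2$ with $n-2$ half-planes. In the coordinates
$u=Z_1-Z_2$ and $v=Z_1+Z_2-1$, the tube~$T_2$ becomes
\[
T=\{(u,v)\in\C^2:\re v>\max(0,|\re u|-1)\}.
\]
Set
\[
F(u,v)=32\pi^2K_T\bigl((u,v),(\bar u,\bar v)\bigr),\qquad
S(u)=\frac{\pi^2}{2\cos^2(\pi u/2)}.
\]
We will show that
\begin{multline}\label{eq:asymptotic}
F(u,v)=\frac{S(u)}{v^2}-\frac{2S(u)+uS'(u)}{v}+\frac{8}{u^4}\\
+O\Bigl(\frac1{|u|^5}+\frac1{|u|^6}\log\frac2{\re v}\Bigr)
\end{multline}
uniformly for $|\re u|\le1/2$, $|u|\ge1$, $\re v>0$, and $|v|\le1$.

The first and third terms have a geometric meaning. The first comes
from the new face $\re v=0$, near which $T$~looks like the product of a
strip and a half-plane. The third comes from the original quadrant,
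which is what one sees from far away. The first term is singular at
$v=0$ but decays exponentially in~$u$, while the third decays like a
power. In \S\ref{sec:two} we will make them cancel.

To prove~\eqref{eq:asymptotic}, recall the standard formula for the
kernel of a tube (see \cite{Koranyi} for cones and \cite{Saitoh} in
general). If $B\subset\R^2$ is a convex domain containing no line, and
$L(\eta)=\int_Be^{-\eta\cdot x}\,dx$, then the kernel of $B+i\R^2$ is
\begin{equation}\label{eq:tube}
\frac1{16\pi^2}\int_{\{L<\infty\}}
\frac{e^{-\eta\cdot(z+\bar w)/2}}{L(\eta)}\,d\eta.
\end{equation}
For the base of~$T$, the integral $L(\xi,\tau)$ is finite exactly when
$\tau>|\xi|$, and then
\[
L(\xi,\tau)=\frac1\tau\Bigl(\frac{2\sinh\xi}{\xi}
+\frac{e^{-\xi}}{\tau+\xi}+\frac{e^{\xi}}{\tau-\xi}\Bigr)
=\frac{2(\tau\sinh\xi+\xi\cosh\xi)}{\xi(\tau^2-\xi^2)}.
\]
Put $A=\xi/\sinh\xi$ and $c=\xi\coth\xi$. These are smooth even
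functions of~$\xi$, with $c\ge1$ and $c^2-\xi^2=A^2$. Therefore
\[
F(u,v)=\int_\R\int_{|\xi|}^\infty e^{-\xi u-\tau v}\,
k(\xi,\tau)\,d\tau\,d\xi,
\]
where
\begin{equation}\label{eq:split}
k(\xi,\tau)=A\,\frac{\tau^2-\xi^2}{\tau+c}
=A\tau-Ac+\frac{A^3}{\tau+c}.
\end{equation}
The function~$A$ and each of its derivatives are
$O((1+|\xi|)e^{-|\xi|})$, and each derivative of~$c$ of positive order
is bounded. In the stated range of $(u,v)$, we may thus write the inner
integral as $\int_0^\infty-\int_0^{|\xi|}$, and all the resulting
integrals converge absolutely.

Consider first the integral over $0<\tau<\infty$. Expanding
$1/\sinh|\xi|$ in a geometric series gives
\[
\int_\R e^{-\xi u}A\,d\xi
=2\sum_{j=-\infty}^\infty\frac1{(u+2j+1)^2}=S(u).
\]
Since $Ac=A-\xi A'$, an integration by parts gives
$\int_\R e^{-\xi u}Ac\,d\xi=2S(u)+uS'(u)$. Hence the first two terms
of~\eqref{eq:split} yield the first two terms
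of~\eqref{eq:asymptotic}. The derivatives in~$\xi$ of $A^3/(\tau+c)$ of
order at most six are $O(e^{-|\xi|}/(1+\tau))$. After six integrations
by parts in~$\xi$, the contribution of this term is bounded by a
constant times
\[
\frac1{|u|^6}\int_0^\infty\frac{e^{-\tau\re v}}{1+\tau}\,d\tau
=O\Bigl(\frac1{|u|^6}\log\frac2{\re v}\Bigr).
\]

What remains is $\int_0^\infty(e^{-\xi u}+e^{\xi u})G(\xi)\,d\xi$,
where
\[
G(\xi)=-\int_0^\xi e^{-\tau v}k(\xi,\tau)\,d\tau
=\xi^3A(\xi)\int_0^1e^{-s\xi v}\frac{1-s^2}{s\xi+c(\xi)}\,ds.
\]
This function is smooth on $[0,\infty)$, and its derivatives of order
at most five are $O(e^{-3\xi/4})$, uniformly in~$v$. Moreover,
$G(0)=G'(0)=G''(0)=0$ and $G'''(0)=4$. Five integrations by parts show
that each of the two exponentials contributes $4u^{-4}+O(|u|^{-5})$.
This proves~\eqref{eq:asymptotic}.

\section{Convex domains whose kernels have zeroes}
We first find zeroes for the model. We then transfer them to bounded
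domains by affine rescaling, a device familiar in the study of convex
domains from the work of Frankel~\cite{Frankel}.

\subsection{Dimension two}\label{sec:two}
Let $u=\frac12+iy$, where $y\to+\infty$, and set
\[
v_y=\frac{i\pi u^2}{4\cos(\pi u/2)}
=\frac\pi2\,y^2e^{-\pi y/2}e^{-i\pi/4}\,(1+o(1)).
\]
Then $S(u)/v_y^2=-8/u^4$. If $|\lambda-1|\le1/2$, then
$|\arg(\lambda v_y)|\le5\pi/12+o(1)$. So for large~$y$ the point
$(u,\lambda v_y)$ lies in the range of~\eqref{eq:asymptotic}, and the
logarithm there is~$O(y)$. Both $S(u)$ and $S'(u)$ are $O(e^{-\pi y})$,
so the second term of~\eqref{eq:asymptotic} is exponentially small.
Consequently,
\[
\frac{u^4}{8}F(u,\lambda v_y)=1-\frac1{\lambda^2}+O\Bigl(\frac1y\Bigr)
\qquad\text{uniformly for }|\lambda-1|\le\frac12.
\]
The left-hand side is holomorphic in~$\lambda$, and by Rouch\'e's
theorem it has a zero when $y$~is large. Thus the kernel of~$T_2$ has
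zeroes, and by the product formula so does the kernel of every~$T_n$.
Let $E_n\subset T_n$ be the compact set provided
by~\S\ref{sec:exhaustion}.

It follows that \emph{for every sufficiently small positive~$\eps$, the
kernel of the convex Reinhardt domain}
\begin{equation}\label{eq:bidisc}
\{z\in\C^2:|z_1|<1,\ |z_2|<1,\ |z_1|+|z_2|<2-\eps\}
\end{equation}
\emph{has zeroes.} Indeed, substitute $z_k=1-\eps Z_k$. Since
$|z_k|\ge1-\eps\re Z_k$, the image of~\eqref{eq:bidisc} lies in~$T_2$.
Since $|z_k|=1-\eps\re Z_k+O(\eps^2)$ on~$E_2$, the image
contains~$E_2$ when $\eps$~is small.

The same substitution handles the domain~\eqref{eq:algebraic} if we
define~$\eps$ by $1-\eps=m^{-1/m}$. The left-hand side
of~\eqref{eq:algebraic} is the sum of the $m$th powers of
\[
|z_1|^2,\qquad |z_2|^2,\qquad \frac{|z_1|^2+|z_2|^2}{2-2\eps},
\]
and $|z_k|^2=1-2\eps\re Z_k+\eps^2|Z_k|^2$. In the domain all three
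quantities are less than~$1$, which forces $Z\in T_2$. For $Z\in E_2$
and large~$m$, all three are at most $1-\gamma\eps$, with $\gamma>0$
independent of~$m$. The sum of their $m$th powers is then at most
$3e^{-\gamma m\eps}$, which tends to zero because $m\eps\sim\log m$.
Hence the kernel of~\eqref{eq:algebraic} has zeroes for large~$m$. The
domain is strongly convex because each term in~\eqref{eq:algebraic} is
convex, and the last has positive definite real Hessian away from the
origin.

\subsection{Small perturbations}\label{sec:shave}
Let $n\ge2$, let $\rho$ be a smooth function on~$\C^n$ whose real
Hessian is uniformly positive definite, and let $p$ be a boundary point
of the nonempty domain $\{\rho<0\}$. Every smooth, bounded, strongly
convex domain has such a defining function. We will show that
\emph{there are a constant~$C$ and, for all small positive~$t$, smooth
functions $\rho_t\ge\rho$ such that $\rho_t-\rho/2$ is convex,
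$\rho_t=\rho$ outside the ball of radius~$Ct$ about~$p$,}
\begin{equation}\label{eq:small}
|\nabla^j(\rho_t-\rho)|\le Ct^{2-j}\qquad(j=0,1,2),
\end{equation}
\emph{and the kernel of $\Omega_t=\{\rho_t<0\}$ has zeroes. If $\rho$
depends only on $|z_1|,\dots,|z_n|$, and no coordinate of~$p$ is zero,
then $\rho_t$ can be taken to have the same symmetry, the ball being
replaced by the $Ct$-neighborhood of the torus through~$p$.}

By interpolation, \eqref{eq:small} makes the $C^{1,\alpha}$ norm of
$\rho_t-\rho$ at most a constant times $t^{1-\alpha}$. For example,
taking $\rho=|z|^2-1$ answers \cite[Problem~2]{BoasSurvey}
affirmatively, even with strongly convex Reinhardt domains.

The idea of the proof is to cut the domain by $n+1$ nearly tangent
hypersurfaces and to round the edges. After a complex-linear change of
coordinates, we may assume that $d\rho(p)=\sum_k d(\re z_k)$. In the
Reinhardt case a diagonal change achieves this and makes every $p_k$
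positive, since $\rho$~is even and strictly convex in each real
coordinate. In the general case put $s_k=\re(p_k-z_k)$ and $d=|z-p|$.
In the Reinhardt case put $s_k=p_k-|z_k|$ and
$d=(\sum_k s_k^2)^{1/2}$. In both cases $s_k$~is concave, is smooth
where $d$~is small, and satisfies $|s_k|\le d$ and
$s_k\le\re(p_k-z_k)$. By Taylor's formula, the function
$q=\rho+\sum_k s_k$ satisfies $q\ge\kappa d^2$ everywhere, for some
$\kappa>0$, while $q=O(d^2)$ and $|\nabla q|=O(d)$ for small~$d$.

Let $\theta\in(0,1)$ be a constant to be chosen, and for $0<t<1$ define
\[
r_k=\frac q2-\sum_{j=1}^n s_j-ts_k\quad(1\le k\le n),\qquad
r_0=\frac{r_1+r_2+\theta t^2}{2}.
\]
Let $\mu$ be the usual regularized maximum on~$\R^{n+2}$, obtained by
convolving the maximum of the coordinates with a smooth, even
probability density supported in $[-\theta^2,\theta^2]^{n+2}$. It is
smooth, convex, and nondecreasing in each variable, and it commutes
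with adding one constant to all the variables. It lies between $\max$
and $\max+\theta^2$, and it equals its first argument when that
argument exceeds the others by at least~$2\theta^2$. Set
\[
\rho_t=t^2\mu\Bigl(\frac\rho{t^2},\frac{r_0}{t^2},\dots,
\frac{r_n}{t^2}\Bigr)
=\rho+t^2\mu\Bigl(0,\frac{r_0-\rho}{t^2},\dots,
\frac{r_n-\rho}{t^2}\Bigr).
\]
For $k\ge1$ we have
\[
r_k-\frac\rho2=-\frac12\sum_j s_j-ts_k,\qquad
r_k-\rho=-\frac q2-ts_k.
\]
The first identity shows that every $r_k-\rho/2$, including the one
with $k=0$, is convex, and hence so is $\rho_t-\rho/2$. The second
shows that all the $r_k-\rho$ are at most $-2t^2$ where $d\ge Rt$, for
a suitable constant~$R$. Thus $\rho_t=\rho$ there. Where $d<2Rt$, it
shows for small~$t$ that the $r_k-\rho$ are smooth, with derivatives of
order~$j$ of size $O(t^{2-j})$ for $j\le2$. The chain rule now
gives~\eqref{eq:small}, with a constant depending on~$\theta$.

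To find the zeroes, introduce the affine coordinates
\[
Z_k=\frac1{\theta t^2}\Bigl(\sum_j(p_j-z_j)+t(p_k-z_k)\Bigr),
\]
for which
\[
p_k-z_k=\theta t\Bigl(Z_k-\frac1{n+t}\sum_jZ_j\Bigr).
\]
We have $\theta t^2\re Z_k\ge-r_k$ for $k\ge1$. On~$\Omega_t$ all of
$r_0,\dots,r_n$ are negative, so the image of~$\Omega_t$ lies in~$T_n$.
Conversely, let $Z\in E_n$. Then $|z-p|=O(\theta t)$, so for
small~$\theta$ we have $q=O(\theta^2t^2)$ and
$s_k=\re(p_k-z_k)+O(\theta^2t^2)$, with constants independent of
$\theta$ and~$t$. Up to errors of size~$O(\theta)$, the quotients of
$\rho$, $r_0$, and $r_k$ ($k\ge1$) by~$\theta t^2$ are therefore
\[
-\frac1{n+t}\sum_j\re Z_j,\qquad
\frac{1-\re(Z_1+Z_2)}2,\qquad -\re Z_k.
\]
These have a negative upper bound on~$E_n$ that is independent of~$t$,
and $\rho_t/(\theta t^2)$ exceeds the largest of the quotients by at
most~$\theta$. Fixing $\theta$ small enough, we conclude that the image
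of~$\Omega_t$ contains~$E_n$. So the kernel of~$\Omega_t$ has zeroes.

\subsection{Generic domains}\label{sec:generic}
We can now prove the assertions about open dense sets made in the
introduction. Let $\Omega$ be a bounded convex domain in~$\C^n$, where
$n\ge2$. We may assume that it contains the origin, which is automatic
in the Reinhardt case.

Suppose that the kernel of~$\Omega$ has zeroes, and take $E$ as
in~\S\ref{sec:exhaustion}. Choose $\lambda<1$ with
$E\subset\lambda^2\Omega$. Every convex domain~$\Omega'$ close enough
to~$\Omega$ in the Hausdorff metric satisfies
$\lambda\Omega\subset\Omega'\subset\lambda^{-1}\Omega$. Then
$E\subset\lambda\Omega'\subset\Omega$, so the kernel of~$\Omega'$ has
zeroes. This proves openness.

For density, let $\Omega$ be arbitrary. Smooth its Minkowski functional
with a radial mollifier, add a small multiple of~$|z|^2$, and
subtract~$1$. The result is a function~$\rho$ as in~\S\ref{sec:shave},
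and the corresponding domains~$\Omega_t$ approximate~$\Omega$ as
closely as we please. To make the boundary real-analytic, take a small
$\eta>0$ and approximate $\rho_t+\eta$ within $\eta/2$, in the $C^2$
norm on a large ball about the origin, by a real polynomial. In the
Reinhardt case, average the polynomial over the torus. The subset of
the ball where the polynomial is negative is a strongly convex
subdomain of~$\Omega_t$ with real-analytic boundary. These subdomains
exhaust~$\Omega_t$ as $\eta\to0$, so by~\S\ref{sec:exhaustion} their
kernels eventually have zeroes.

\section{Zero-free kernels near the ball}\label{sec:ball}
The second derivatives in~\eqref{eq:small} are bounded, and for the
ball they cannot be made small. We will show that \emph{for each~$n$
there is an $\eps>0$ such that the kernel of
\[
\Omega=\{\rho<0\},\qquad \rho(z)=|z|^2-1+h(z),
\]
is zero-free whenever $h$~is real-valued and
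$\|h\|_{C^2(\C^n)}<\eps$.}

It suffices to treat smooth~$h$. Indeed, mollifying~$h$ and adding
small constants produces smooth subdomains of the same type that
exhaust~$\Omega$, and \S\ref{sec:exhaustion} applies. For smooth~$h$,
Kerzman's theorem~\cite{Kerzman} on strongly pseudoconvex domains says
that $K_\Omega(\cdot,w)$ is smooth on~$\overline\Omega$ for each
$w\in\Omega$. We use this fact only qualitatively.

The proof compares an explicit reproducing kernel with its adjoint.
That idea is due to Kerzman and Stein~\cite{KS}. It was applied to the
Bergman projection by Ligocka~\cite{Ligocka} and, on $C^2$ domains, by
Lanzani and Stein~\cite{LS}. Here we use it to control a logarithmic
derivative of the Bergman kernel. Throughout, $\eps$~is small, $N=n+1$,
and the constants implied by $\lesssim$, $\approx$, and~$O$ depend only
on~$n$.

\subsection{Support functions}
Let $\delta=-\rho$, write
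$\partial\rho\cdot X=\sum_jX_j\,\partial\rho/\partial z_j$, and for
$z,\zeta\in\Omega$ set
\[
g(z,\zeta)=\delta(\zeta)+\partial\rho(\zeta)\cdot(\zeta-z),\qquad
D(z,\zeta)=|g(z,\zeta)|.
\]
The function~$g$ is affine and holomorphic in~$z$, and for the ball it
is $1-\langle z,\zeta\rangle$. Taylor's formula gives
\begin{gather}
2\re g(z,\zeta)\ge\delta(z)+\delta(\zeta)+\tfrac12|z-\zeta|^2,
\label{eq:lower}\\
|g(z,\zeta)-\overline{g(\zeta,z)}|\lesssim\eps|z-\zeta|^2
\lesssim\eps D(z,\zeta).\label{eq:symmetric}
\end{gather}
In particular, $D(z,\zeta)\approx D(\zeta,z)$. The identity
\[
g(z,\zeta)=g(z,w)+g(w,\zeta)-\delta(w)
+(\partial\rho(\zeta)-\partial\rho(w))\cdot(w-z),
\]
used also with $z$ and~$\zeta$ interchanged, shows that
\begin{multline}\label{eq:difference}
|g(z,\zeta)-g(z,w)|+|g(\zeta,z)-g(w,z)|\\
\lesssim D(\zeta,w)+\sqrt{D(\zeta,w)D(z,w)}.
\end{multline}
Hence $D(z,\zeta)\lesssim D(z,w)+D(w,\zeta)$. Define
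\[
\Lambda(z,\zeta)=\frac{D(z,\zeta)^2}{\delta(z)\delta(\zeta)}.
\]
Then $\Lambda\ge1$ by~\eqref{eq:lower}. Since $\delta(w)$ is at most
twice the smaller of $D(z,w)$ and $D(w,\zeta)$, we have
$\delta(w)D(z,\zeta)\lesssim D(z,w)D(w,\zeta)$, that is,
\begin{equation}\label{eq:submult}
\Lambda(z,\zeta)\lesssim\Lambda(z,w)\Lambda(w,\zeta).
\end{equation}

We also need two estimates of the type of Forelli and Rudin~\cite{FR}:
\begin{align}
\int_\Omega D(\zeta,z)^{-N}\delta(\zeta)^{-1/8}\,dV_\zeta
&\lesssim\delta(z)^{-1/8},\label{eq:FR1}\\
\int_{\{D(\zeta,z)<r\}}D(\zeta,z)^{-N+1/4}\delta(\zeta)^{-1/8}
\,dV_\zeta&\lesssim r^{1/8}.\label{eq:FR2}
\end{align}
Because $D(\zeta,z)\ge\delta(z)/2$, both follow by dyadic decomposition
once we know that the integral of $\delta^{-1/8}$ over
$\{\zeta\in\Omega:D(\zeta,z)<r\}$ is $O(r^{N-1/8})$. For $r$ bounded
away from zero, this holds because
$\int_\Omega\delta^{-1/8}\,dV\lesssim1$, as one sees in polar
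coordinates. For small~$r$, the set is empty unless $\delta(z)<2r$, and
then $|\partial\rho(z)|$ is close to~$1$. Choose unitary coordinates in
which $\partial\rho(z)$ is a positive multiple of $(1,0,\dots,0)$. On
the set we have $|\zeta-z|<2\sqrt r$, $|\zeta_1-z_1|\lesssim r$, and
$0<\delta(\zeta)<2r$. Since $\partial\rho/\partial(\re\zeta_1)\ge1$ on
the ball $|\zeta-z|<2\sqrt r$, we can use $\delta$ as a coordinate in
place of $\re\zeta_1$. The integral is then
$O(r^{n-1}\cdot r\cdot r^{7/8})$, as required.

Finally, we measure vectors at~$z$ by
\[
|X|_z=\frac{|X|}{\sqrt{\delta(z)}}
+\frac{|\partial\rho(z)\cdot X|}{\delta(z)},
\]
and covectors by the dual norm $\|\cdot\|_z$. Thus
\begin{equation}\label{eq:dual}
\|\beta\|_z\le\sqrt{\delta(z)}\,|\beta|,\qquad
\|\partial\rho(z)\|_z\le\delta(z).
\end{equation}

\subsection{Propagation}
Fix $w\in\Omega$, and put $H(z)=K_\Omega(z,w)g(z,w)^N$. This is a
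bounded holomorphic function with $H(w)>0$, and for the ball it is
constant. We will show in \S\ref{sec:cancel} that
\begin{equation}\label{eq:gradient}
\|\partial H(z)\|_z\lesssim\sqrt\eps\,
\sup_{\zeta\in\Omega}\frac{|H(\zeta)|}{\Lambda(\zeta,z)^{1/8}}.
\end{equation}

To see that \eqref{eq:gradient} excludes zeroes, suppose that $H(a)=0$.
The function $|H|\,\Lambda(\cdot,a)^{-1/8}$ tends to zero at the
boundary, so it attains a positive maximum~$M$ at some $b\in\Omega$. By
\eqref{eq:submult} and~\eqref{eq:gradient},
\begin{equation}\label{eq:everywhere}
\|\partial H(z)\|_z\lesssim\sqrt\eps\,M\Lambda(z,a)^{1/8}
\qquad(z\in\Omega).
\end{equation}
In particular, $\|\partial H(b)\|_b\lesssim\sqrt\eps\,|H(b)|$. Since
$b$~is a critical point of $4\log|H|^2-\log\Lambda(\cdot,a)$, the
covector
\[
\beta=\frac{\partial\rho(b)}{\delta(b)}-\frac{\partial\rho(a)}{g(b,a)}
\]
equals $4\,\partial H(b)/H(b)$, and so
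$\|\beta\|_b\lesssim\sqrt\eps$. Let $X=\delta(b)(b-a)/g(a,b)$. From
\eqref{eq:lower} and the relations
\[
\partial\rho(b)\cdot(b-a)=g(a,b)-\delta(b),\qquad
\partial\rho(a)\cdot(b-a)=\delta(a)-g(b,a),
\]
we find that $|X|_b\lesssim1$ and
\[
1-\frac{\delta(a)\delta(b)}{g(a,b)g(b,a)}=\beta\cdot X=O(\sqrt\eps).
\]
For small~$\eps$ it follows that $\Lambda(b,a)\lesssim1$, and then
\eqref{eq:lower} gives $\delta(a)\approx\delta(b)\approx D(b,a)$.

Now let $z$ lie on the segment from $a$ to~$b$. Since $\delta$~is
concave and $g(\cdot,a)$ is affine, we have
$\delta(z)\gtrsim\delta(a)$ and $D(z,a)\lesssim\delta(a)$, so
$\Lambda(z,a)\lesssim1$. Also $|b-a|^2\lesssim\delta(a)$ and
\[
|\partial\rho(z)\cdot(b-a)|
\lesssim|\partial\rho(a)\cdot(b-a)|+|b-a|^2\lesssim\delta(a),
\]
so $|b-a|_z\lesssim1$. Integrating~\eqref{eq:everywhere} along the
segment yields $|H(b)|\lesssim\sqrt\eps\,M$. But
$|H(b)|=M\Lambda(b,a)^{1/8}\ge M$. For small~$\eps$ this is a
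contradiction, so $K_\Omega(\cdot,w)$ has no zeroes.

\subsection{Cancellation}\label{sec:cancel}
It remains to prove~\eqref{eq:gradient}. If $f$~is holomorphic
in~$\Omega$ and smooth on~$\overline\Omega$, then
\begin{equation}\label{eq:leray}
f(z)=\frac{n!}{\pi^n}\int_\Omega
\frac{f(\zeta)J(\zeta)}{g(z,\zeta)^N}\,dV_\zeta,\qquad
J=-\det\begin{pmatrix}\rho&\rho_{\bar k}\\
\rho_j&\rho_{j\bar k}\end{pmatrix}.
\end{equation}
This standard formula for convex domains (see~\cite{BA}) comes from
applying Stokes's theorem to the Cauchy--Leray integral
$(2\pi i)^{-n}\int_{b\Omega}f\,\omega\wedge(\bar\partial\omega)^{n-1}$,
where $\omega=\partial\rho(\zeta)/g(z,\zeta)$. For the ball $J=1$, so
in our situation $J=1+O(\eps)$.

Fix~$z$, and define two covector-valued functions by
\[
\Psi(\zeta)=\frac{\partial\rho(\zeta)}{g(z,\zeta)},\qquad
\Theta(\zeta)=\frac{\partial\rho(z)+\bar\zeta-\bar z}
{\overline{g(\zeta,z)}}.
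\]
Apply~\eqref{eq:leray} to $K_\Omega(\cdot,w)$, multiply by $g(z,w)^N$,
and differentiate in~$z$. The result is
\begin{multline}\label{eq:derivative}
\partial H(z)=\frac{N!}{\pi^n}\int_\Omega K_\Omega(\zeta,w)
\Bigl(\frac{g(z,w)}{g(z,\zeta)}\Bigr)^N\\
\times J(\zeta)\bigl(\Psi(\zeta)-\Psi(w)\bigr)\,dV_\zeta.
\end{multline}
The function $(\Theta(\zeta)-\Theta(w))/\overline{g(\zeta,z)}^{\,N}$ is
bounded and antiholomorphic in~$\zeta$, and it vanishes at~$w$. Its
integral against $K_\Omega(\zeta,w)$ is therefore zero. Consequently,
we may replace $J(\zeta)(\Psi(\zeta)-\Psi(w))$
in~\eqref{eq:derivative} by
\[
\mathcal E(\zeta)=J(\zeta)\bigl(\Psi(\zeta)-\Psi(w)\bigr)
-\Bigl(\frac{g(z,\zeta)}{\overline{g(\zeta,z)}}\Bigr)^N
\bigl(\Theta(\zeta)-\Theta(w)\bigr).
\]
We claim that
\begin{equation}\label{eq:two}
\|\mathcal E(\zeta)\|_z\lesssim\eps,\qquad
\|\mathcal E(\zeta)\|_z\lesssim
\Bigl(\frac{\delta(z)D(\zeta,w)}{D(z,\zeta)D(z,w)}\Bigr)^{1/2}.
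\end{equation}

Write either of $\Psi$ and~$\Theta$ as $P/Q$, with the numerator and
denominator displayed above. In both cases
$|Q(\zeta)|\approx D(z,\zeta)$, the function~$P$ is Lipschitz, and
$P(z)=\partial\rho(z)$. By \eqref{eq:lower} and~\eqref{eq:dual},
\[
\|P(\zeta)\|_z\lesssim\sqrt{\delta(z)D(z,\zeta)},\qquad
\|P(\zeta)-P(w)\|_z\lesssim\sqrt{\delta(z)D(\zeta,w)}.
\]
Thus $\|\Psi\|_z$ and $\|\Theta\|_z$ are $O(1)$. The two numerators
differ by $\partial h(\zeta)-\partial h(z)$, whose norm is
$O(\eps\sqrt{\delta(z)D(z,\zeta)})$, and by~\eqref{eq:symmetric} the
ratio of the two denominators is $1+O(\eps)$. So
$\|\Psi-\Theta\|_z\lesssim\eps$ throughout~$\Omega$, which gives the
first estimate in~\eqref{eq:two}.

For the second estimate, it is enough to obtain the same bound for
$(P/Q)(\zeta)-(P/Q)(w)$. The bound is symmetric in $\zeta$ and~$w$ up
to a constant, so we may assume that $D(z,w)\le D(z,\zeta)$. Then
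$D(\zeta,w)\lesssim D(z,\zeta)$, and \eqref{eq:difference} gives
$|Q(\zeta)-Q(w)|\lesssim\sqrt{D(\zeta,w)D(z,\zeta)}$. Each term on the
right-hand side of
\[
\frac{P(\zeta)}{Q(\zeta)}-\frac{P(w)}{Q(w)}
=\frac{P(\zeta)-P(w)}{Q(\zeta)}
+P(w)\frac{Q(w)-Q(\zeta)}{Q(\zeta)Q(w)}
\]
now has the required size. This proves~\eqref{eq:two}.

Let $M_z$ denote the supremum in~\eqref{eq:gradient}, so that
\[
|K_\Omega(\zeta,w)|\le M_z\Lambda(\zeta,z)^{1/8}D(\zeta,w)^{-N}.
\]
Using the geometric mean of the two bounds in~\eqref{eq:two}, we obtain
\[
\|\partial H(z)\|_z\lesssim\sqrt\eps\,M_z\,\delta(z)^{1/8}
\int_\Omega\Bigl(\frac{D(z,w)}{D(\zeta,w)}\Bigr)^{N-1/4}
\frac{dV_\zeta}{D(\zeta,z)^N\delta(\zeta)^{1/8}}.
\]
Choose a small constant~$\gamma$ such that $D(\zeta,w)<\gamma D(z,w)$
implies $D(\zeta,z)\gtrsim D(z,w)$. By~\eqref{eq:FR2}, the region where
$D(\zeta,w)<\gamma D(z,w)$ contributes $O(D(z,w)^{-1/8})$ to the
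integral, and this is $O(\delta(z)^{-1/8})$. By~\eqref{eq:FR1}, the
rest of~$\Omega$ also contributes $O(\delta(z)^{-1/8})$. This
proves~\eqref{eq:gradient}.

\section{Remarks}
\begin{enumerate}
\item The kernel of the domain $|z_1|+|z_2|<1$ is
zero-free~\cite{BFS}, but that of the unbounded convex domain
$|\re z_1|+|z_2|<1$ is not. On $z_2=w_2=0$, the latter is the kernel of
the strip with weight $\pi(1-|\re z_1|)^2$. As in~\eqref{eq:tube}, its
value at $z_1=2iy$, $w_1=0$ is a positive multiple of
$\int_\R e^{-iy\xi}\xi^3(\sinh\xi-\xi)^{-1}\,d\xi$. If this real
function of~$y$ had no zeroes, it would be positive. By Fourier
inversion, the even function $s^3/(s-\sin s)$ would then have positive
Taylor coefficients in all even degrees. It has no real singularities,
so by Pringsheim's theorem its Taylor series would converge everywhere.
This is impossible, since the function is $O(s^2)$ as $s\to+\infty$.

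\item We have not determined how small $\eps$ must be
in~\eqref{eq:bidisc}, nor how large $m$ must be
in~\eqref{eq:algebraic}. Does the kernel of~\eqref{eq:bidisc} have
zeroes for every $\eps$ in $(0,1)$? At both endpoints it is zero-free.

\item Our results do not settle the other problem in \cite[\S4]{BFS},
which asks for the exponents for which the domain
$\sum_j|z_j|^{2/p_j}<1$ has a zero-free kernel.
\end{enumerate}

\end{document}
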